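\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ot}{\otimes}
\nc{\Q}{\mathbf{Q}}
\nc{\Z}{\mathbf{Z}}
\nc{\N}{\mathbf{N}}
\nc{\A}{\mathbf{A}}
\nc{\Az}{\mathbf{A}_0}
\nc{\bi}{\mathbf{i}}
\nc{\bx}{\mathbf{x}}
\nc{\bc}{\mathbf{c}}
\nc{\g}{\mathfrak{g}}
\nc{\CR}{\mathcal{R}}
\nc{\Uq}{U_q(\g)}
\nc{\Um}{U_q^-(\g)}
\nc{\tf}{\tilde f}
\nc{\te}{\tilde e}
\nc{\re}{\mathrm{re}}
\nc{\al}{\alpha}
\nc{\be}{\beta}
\nc{\ga}{\gamma}
\nc{\la}{\lambda}
\nc{\Ga}{\Gamma}
\nc{\ovl}{\overline}
\nc{\lan}{\langle}
\nc{\ran}{\rangle}
\nc{\wt}{\operatorname{wt}}
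\nc{\ad}{\operatorname{ad}}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}

\title[Closed Formulas for Global Bases]
{Closed Formulas for Global Bases of \\ Quantum Generalized Kac-Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quantum generalized Kac-Moody algebras whose global
bases can be written down in closed form.
We first show that every global basis is assembled from canonical
bases of tensor products over the subalgebra of real simple roots.
Next, we derive a hook formula which gives the whole upper global
basis of the quantum Monster algebra.
Finally, we prove that a holonomic formula exists if and only if each
component of the real Dynkin diagram is either a single vertex or an
isolated diagram of type $A_2$, $A_3$, $A_4$ or $B_2$.
In particular, no binomial multisum with a fixed number of summations
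expresses the global basis of type $A_5$ or $G_2$.
\end{abstract}

\maketitle

\section*{{\bf Introduction}}

The {\it global bases} of Kashiwara \cite{Kas91}, or {\it canonical bases}
of Lusztig \cite{Lus93}, are characterized by their behavior at $q=0$
and $q=\infty$. This characterization gives no formula, and the search
for one is as old as the bases.
Lusztig wrote down the basis of type $A_2$, and Xi those of types $A_3$
and $B_2$ \cite{Xi99a, Xi99b}.
The dual basis consists of monomials in finitely many elements
in types $A_2$, $A_3$, $A_4$ and $B_2$ \cite{BZ93, Cal03, GLS05}.
Beyond these types, Leclerc found dual basis vectors whose squares are not
basis vectors \cite{Lec03}, and the associated cluster algebras have
infinite type \cite{BFZ05}.
These facts show that the known descriptions do not persist.
They leave open whether a formula of some other shape exists.

In \cite{JKK}, Jeong, Kang and Kashiwara constructed crystal bases
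and global bases for {\it quantum generalized Kac-Moody algebras},
in which imaginary simple roots are allowed.
The best known example comes from Borcherds' {\it Monster Lie algebra}
\cite{B92}. It has one real simple root and infinitely many imaginary ones.
The crystals of these algebras have a path model \cite{JL09}, and
Kang and Schiffmann gave a geometric construction of the
bases for a large class of symmetric matrices \cite{KS06}.

In this paper, we decide for which of these algebras the global basis
has a closed formula.
We take ``closed formula'' to mean {\it holonomic function} of the
exponents of the Kashiwara operators.
This class contains every expression built from binomial coefficients
of linear forms by products, by a fixed number of finite summations, and by
linear case distinctions \cite{Lip89, WZ92}.

We begin by eliminating the imaginary simple roots.
Each word in the imaginary indices defines a map from a tensor product of
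modules over the real subalgebra, and we show that the global basis is the
union of the images of the canonical bases of these tensor products
(Theorem \ref{thm:union}).
For additional {\it real} vertices, this is the thickening
construction of Li \cite{Li14}, developed by Fang and He \cite{FH26}.
For Lie algebras, the corresponding elimination is due to Jurisich
\cite{Jur98}.

Next, we combine this theorem with the graphical calculus of Frenkel
and Khovanov \cite{FK97}.
When the real simple roots are mutually orthogonal, the coefficient of a
global basis vector in a monomial turns out to be a product of
$q$-integers divided by $q$-factorials (Theorem \ref{thm:hook}).
This applies to the quantum Monster algebra.

Finally, we prove the classification (Theorem \ref{thm:main}).
Closed formulas exist exactly when every component of the real diagram
is a single vertex, or has type $A_2$, $A_3$, $A_4$ or $B_2$ and is joined
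to no imaginary vertex.
In all other cases there is no closed formula, neither for the global basis
nor for its dual, and this is so already at $q=1$.
Thus the global basis of the Monster algebra has a closed formula, while
that of $\mathfrak{sl}_6$ has none.
The reason is that a single recurrence is compatible with only finitely
many clusters.

The scope of these results should be stated plainly.
They answer the question of closed formulas in the sense fixed above,
and they do not settle a previously published conjecture.
They do not exclude recursive algorithms, or sums whose number of indices
grows with the weight.
The negative half rests on the theorem of Kang, Kashiwara, Kim and Oh
\cite{KKKO} and of Qin \cite{Qin20} that cluster monomials belong to the
upper global basis.

\medskip

\section{{\bf Quantum Generalized Kac-Moody Algebras}}

We follow the conventions of \cite{JKK} and write $\N=\Z_{\ge0}$.
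Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable {\it Borcherds-Cartan matrix}
with a countable index set. Thus $a_{ii}=2$ ($i$ is {\it real}) or
$a_{ii}\in-2\N$ ($i$ is {\it imaginary}), $a_{ij}\in-\N$ for $i\ne j$, and
$s_ia_{ij}=s_ja_{ji}$ for some $s_i\in\Z_{>0}$.
In the {\it diagram} of $A$, distinct indices $i,j$ are joined if $a_{ij}\ne0$.
The {\it real diagram} is the full subgraph on the set $I^\re$ of real indices.

Let $\Uq$ be the associated Hopf algebra over $\Q(q)$, with generators
$e_i$, $f_i$, $q^h$. Put $q_i=q^{s_i}$ and $K_i=q^{s_ih_i}$. The
comultiplication is
\[ \Delta(e_i)=e_i\ot K_i^{-1}+1\ot e_i,\qquad
\Delta(f_i)=f_i\ot1+K_i\ot f_i. \]
For the adjoint action we have $\ad(e_i)x=[e_i,x]K_i$ and
$\ad(f_i)x=f_ix-K_ixK_i^{-1}f_i$.
The subalgebra $\Um$ is defined by the relations
$\ad(f_i)^{1-a_{ij}}f_j=0$ for real $i\ne j$, and $f_if_j=f_jf_i$ for
$a_{ij}=0$.
We set $f_i^{(n)}=f_i^n/[n]_i!$ for real $i$, where
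$[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$, and $f_i^{(n)}=f_i^n$ for
imaginary $i$.

Let $\A=\Q[q,q^{-1}]$, and let $\Az$ be the ring of rational functions
regular at $q=0$.
For a dominant weight $\la$, the irreducible module $V(\la)$ has a crystal basis
$(L(\la),B(\la))$ and a global basis $\{G_\la(b)\}$. The latter is an
$\A$-basis of the $\A$-span $V(\la)^\A$ of the vectors
$f_{i_1}^{(a_1)}\dotsm f_{i_\ell}^{(a_\ell)}v_\la$.
The global basis of $\Um$ is $\{G(b)\}_{b\in B(\infty)}$.
We put $G_\la(0)=0$. We will use the following facts.

\begin{prop}[\cite{JKK}]\label{prop:JKK}\hfill
\begin{enumerate}
\item We have $\tf_j^{\,n}u=f_j^{(n)}u$ if $j$ is imaginary, or if $j$ is real
and $e_ju=0$. In either case, if $u\in L(\la)$ represents $b\in B(\la)$ and
$\lan h_j,\wt(b)\ran>n$, then $\tf_j^{\,n}b\ne0$.
\item If $u\in V(\la)^\A\cap L(\la)$ is bar-invariant and
$u\equiv b\in B(\la)\cup\{0\}$ modulo $qL(\la)$, then $u=G_\la(b)$.
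\item In any fixed weight, and for $\la\gg0$, the map $P\mapsto Pv_\la$ is an
isomorphism from $\Um$ to $V(\la)$. It sends
$G(\tf_{i_1}\dotsm\tf_{i_r}1)$ to $G_\la(\tf_{i_1}\dotsm\tf_{i_r}v_\la)$.
\end{enumerate}
\end{prop}

For a word $\bi=(i_1,\dotsc,i_\ell)$ in $I$ and $a,c\in\N^\ell$, put
\[ f_\bi^{(a)}=f_{i_1}^{(a_1)}\dotsm f_{i_\ell}^{(a_\ell)},\qquad
b_\bi(c)=\tf_{i_1}^{\,c_1}\dotsm\tf_{i_\ell}^{\,c_\ell}\,1\in B(\infty). \]
Write $a\sim c$ if $a_k=c_k$ whenever $i_k$ is imaginary.

\begin{defi}
For $a\sim c$, let $C_\bi(a,c)\in\A$ be the coefficient of $G(b_\bi(c))$ in
$f_\bi^{(a)}$. We set
\[ \phi_c(t)=\sum_{a\sim c}C_\bi(a,c)|_{q=1}\,t^a,\qquad
F_\bi(t,y)=\sum_{c\in\N^\ell}\phi_c(t)\,y^c . \]
\end{defi}

The numbers $C_\bi(a,c)$ are the values of the {\it upper global basis},
that is, of the dual basis, on monomials.
We will see in Remark \ref{rem:noloss} that the condition $a\sim c$ loses nothing.

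\begin{defi}
A power series $F$ in $n$ variables $z$ is {\it holonomic} if the span of
the series $z^\al\partial^\be F$ with $|\al|+|\be|\le M$ has dimension
$O(M^n)$. A function $\N^n\to\Q$ is {\it holonomic} if its generating series is.
\end{defi}

This condition is equivalent to $D$-finiteness.
A subset of $\N^n$ is {\it semilinear} if it is definable from addition and
order, and a map is semilinear if its graph is.
Every semilinear set is a finite disjoint union of translates of monoids with
linearly independent generators \cite{ES69}.
The following properties are standard.

\begin{prop}[\cite{Lip89, WZ92}]\label{prop:closure}
Rational power series are holonomic, and hence so are the indicator functions
of semilinear sets.
Holonomic functions are closed under sums, under pointwise products, under
the addition of dummy arguments, and under summation over some of the arguments,
provided that each of these sums has finitely many non-zero terms.
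\end{prop}

\medskip

\section{{\bf Tensor Products}}\label{sec:tensor}

Fix $J\subset I^\re$. Let $U_J$ be the subalgebra generated by the $q^h$ and
by $e_i,f_i$ $(i\in J)$, and let $U_J^-$ be generated by these $f_i$.
If $\mu(h_i)\ge0$ for $i\in J$, let $V_J(\mu)$ be the irreducible
$U_J$-module of highest weight $\mu$.

Choose $j_1,\dotsc,j_r\in I\setminus J$ {\it such that no real index occurs
twice}, integers $n_1,\dotsc,n_r\in\N$, and a dominant weight $\la$.
Put $\mu_k=-n_k\al_{j_k}$ and
\[ T=V_J(\mu_1)\ot\dotsb\ot V_J(\mu_r)\ot V_J(\la). \]
We denote by $T^\A$, $L$ and $B$ the tensor products of the $\A$-forms, of the
crystal lattices and of the crystals of the factors.
For $r>0$ we write $T=V_J(\mu_1)\ot T'$, and a prime refers to $T'$.
A {\it monomial vector} of $T$ is a vector
\[ P_0\bigl(v_{\mu_1}\ot P_1(v_{\mu_2}\ot\dotsb
P_{r-1}(v_{\mu_r}\ot P_rv_\la)\dotsb)\bigr), \]
where each $P_k$ is a product of divided powers $f_i^{(n)}$ with $i\in J$.

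If $P\in U_J^-$ is a homogeneous $\A$-linear combination of such products and
$u\in T'^\A$, the comultiplication gives
\begin{equation}\label{eq:triang}
P(v_{\mu_1}\ot u)\in Pv_{\mu_1}\ot u+
\sum_{\xi>\mu_1+\wt(P)}V_J(\mu_1)_\xi^\A\ot T'^\A .
\end{equation}
By induction on $r$ and on the weight of the first factor, the monomial vectors
span $T^\A$ over $\A$.

\begin{lem}
There is a $U_J$-linear map $\pi\colon T\to V(\la)$ which sends the monomial vector
above to $P_0f_{j_1}^{(n_1)}P_1\dotsm f_{j_r}^{(n_r)}P_rv_\la$.
\end{lem}
\begin{proof}
For $r=0$, we have $U_Jv_\la\cong V_J(\la)$.
Let $r>0$ and $x=f_{j_1}^{(n_1)}$. For $i\in J$, we have $\ad(e_i)x=0$.
The Serre relations and the twisted Leibniz rule show that a power of
$\ad(f_i)$ kills $x$.
Hence there is a $U_J$-linear map $\iota\colon V_J(\mu_1)\to(\Uq,\ad)$ with
$\iota(v_{\mu_1})=x$.
For any Hopf algebra $U$, the action map $(U,\ad)\ot V\to V$ is $U$-linear.
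So we can take $\pi(y\ot u)=\iota(y)\pi'(u)$.
\end{proof}

\begin{prop}\label{prop:crystal}\hfill
\begin{enumerate}
\item We have $\pi(L)\subset L(\la)$.
The induced map $\ovl\pi$ sends $B$ into $B(\la)\cup\{0\}$, commutes with
$\te_i,\tf_i$ $(i\in J)$, and satisfies
\begin{equation}\label{eq:first}
\ovl\pi(v_{\mu_1}\ot b')=\tf_{j_1}^{\,n_1}\,\ovl\pi{}'(b').
\end{equation}
\item If $\la(h_{j_k})>n_k$ for all $k$, then $\ovl\pi$ embeds $B$ in $B(\la)$.
In particular, $\pi$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\pi$ is $U_J$-linear, it commutes with $\te_i$ and $\tf_i$ for $i\in J$.
This settles the case $r=0$, where $B$ has a single highest weight element.
Let $r>0$, and put $j=j_1$.

(a) If $j$ is real, then $e_j$ kills $\pi'(T')$, because $j$ lies neither in $J$
nor among $j_2,\dotsc,j_r$. So in all cases Proposition \ref{prop:JKK}(a) gives
\[ \pi(v_{\mu_1}\ot u)=\tf_j^{\,n_1}\pi'(u)\qquad(u\in T'). \]
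By the tensor product rule, every highest weight element of $B$ has the form
$v_{\mu_1}\ot b'$. Hence every element of $B$ is obtained from such an element by
operators $\tf_i$ $(i\in J)$.
By Nakayama's Lemma, $L$ is generated by $v_{\mu_1}\ot L'$ under these operators.
The assertions now follow by induction on $r$.

(b) Every weight $\xi$ of $\pi'(T')$ satisfies $\xi(h_j)\ge\la(h_j)>n_1$.
By induction, \eqref{eq:first} and Proposition \ref{prop:JKK}(a), the elements
$\ovl\pi(v_{\mu_1}\ot b')$ are non-zero and distinct.
Any $b\in B$ can be raised to a highest weight element, so $\ovl\pi(b)\ne0$.
It follows that $\te_ib=0$ if and only if $\te_i\ovl\pi(b)=0$.

Suppose that $\ovl\pi(b)=\ovl\pi(\hat b)$. A sequence of operators $\te_i$ which
raises $b$ to a highest weight element then does the same for $\hat b$.
The two highest weight elements have the same image, so they are equal.
Hence $b=\hat b$.
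\end{proof}

The next proposition recovers the canonical basis of a tensor product
\cite{Lus93, BW16} in the form that we need.

\begin{prop}\label{prop:GT}
There is a unique $\Q$-linear involution of $T$ which is semilinear with respect
to $q\mapsto q^{-1}$ and fixes every monomial vector.
For $b\in B\cup\{0\}$, there is a unique fixed vector $G_T(b)\in T^\A\cap L$
congruent to $b$ modulo $qL$.
The vectors $G_T(b)$ $(b\in B)$ form an $\A$-basis of $T^\A$.
\end{prop}
\begin{proof}
Changing the numbers $\la(h_j)$ for $j\notin J$ affects neither the monomial vectors
nor $T^\A$, $L$, $B$. So we may assume that $\pi$ is injective.
The space $\pi(T)$ is spanned by the images of the monomial vectors, which are
bar-invariant. The pull-back of the bar involution is the required involution.

We construct $G_T(b)$ by induction on $r$, the case $r=0$ being \cite{Kas91}.
Let $b=b_1\ot b'$. Write the global basis vector of $b_1$ as $Pv_{\mu_1}$, with
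$P$ bar-invariant and integral.
The vector $P(v_{\mu_1}\ot G_{T'}(b'))$ is fixed.
By \eqref{eq:triang}, these vectors are related by a unitriangular matrix over $\A$
to the tensor products $Pv_{\mu_1}\ot G_{T'}(b')$.
The latter form an $\A$-basis of $T^\A$ and an $\Az$-basis of $L$.
Hence \cite[Lemma 24.2.1]{Lus93} yields fixed vectors $G_T(b)\equiv b$ which are
also a basis of both lattices.

A fixed vector of $T^\A\cap L$ has coordinates in $\Q[q]\cap\Q[q^{-1}]=\Q$ in this basis.
This proves uniqueness.
\end{proof}

Note that the basis $G_T$ depends only on the numbers $a_{ii'}$, $s_i$,
$\mu_k(h_i)$ and $\la(h_i)$ with $i,i'\in J$.

\begin{thm}\label{thm:union}\hfill
\begin{enumerate}
\item For every $b\in B$, we have $\pi(G_T(b))=G_\la(\ovl\pi(b))$.
\item Take $J=I^\re$ and $n_k=1$, and let $(j_1,\dotsc,j_r)$ run over all words in
the imaginary indices. Then the non-zero vectors $\pi(G_T(b))$ make up the global
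basis of $V(\la)$.
\end{enumerate}
\end{thm}
\begin{proof}
The map $\pi$ sends monomial vectors to bar-invariant vectors of $V(\la)^\A$.
So $\pi(G_T(b))$ is bar-invariant and lies in $V(\la)^\A$.
By Proposition \ref{prop:crystal}, it lies in $L(\la)$ and is congruent to
$\ovl\pi(b)$. Now (a) follows from Proposition \ref{prop:JKK}(b).

Every element of $B(\la)$ has the form $\tf_{i_1}\dotsm\tf_{i_s}v_\la$.
By \eqref{eq:first}, it lies in the image of $\ovl\pi$ for the word formed by its
imaginary letters. This proves (b).
\end{proof}

\begin{rem}\label{rem:noloss}
Take $\la\gg0$ and use Proposition \ref{prop:JKK}(c).
We see that each $G(b)$ which occurs in $f_\bi^{(a)}$ has the form $G(b_{\bi'}(c))$.
Here $\bi'$ is obtained from $\bi$ by inserting real letters, and $c$ agrees with $a$
at the imaginary positions.
So the functions $C_\bi$ determine the expansions of all monomials.
\end{rem}

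Let $\bi$ be a word, let $J$ be a finite set of real indices containing its real
letters, and let $K$ be the set of positions $k$ at which $i_k$ is imaginary.
We define a generalized Cartan matrix $A^\flat$ on $J\sqcup K$. It agrees with $A$
on $J\times J$, and for $i\in J$ and $k\ne k'$ in $K$ its entries are
\[ a^\flat_{ik}=a_{i\,i_k},\qquad a^\flat_{ki}=4s_i\,a_{i\,i_k},\qquad
a^\flat_{kk}=2,\qquad a^\flat_{kk'}=0 . \]
It is symmetrized by $s^\flat_i=4s_i$ and $s^\flat_k=1$.
Let $\bi^\flat$ be the word obtained by replacing $i_k$ with $k$ for each $k\in K$.

\begin{coro}\label{coro:flat}
We have $F_\bi=F_{\bi^\flat}$.
Moreover, fix a weight and fix the exponents at the positions in $K$.
Then, at $q=1$, the elements $f_\bi^{(a)}$, $G(b_\bi(c))$ satisfy the same linear
relations as the elements $f_{\bi^\flat}^{(a)}$, $G(b_{\bi^\flat}(c))$.
\end{coro}
\begin{proof}
Take $\la\gg0$. For both matrices the letters at the positions in $K$ satisfy the
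hypothesis of this section.
They give the same tensor product $T$, up to the substitution $q\mapsto q^4$, which
preserves $G_T$ by uniqueness.
In both cases $\pi$ embeds $G_T$ in the global basis.
The monomials with exponent $a$ are the images of the same monomial vector.
By \eqref{eq:first}, the crystal elements with exponent $c$ are the images of the
same element of $B$.
Finally, the coefficient $C_{\bi^\flat}(a,c)$ vanishes for reasons of weight unless
$a_k=c_k$ for all $k\in K$.
\end{proof}

\medskip

\section{{\bf Hook Formula}}\label{sec:hook}

Fix a real index $i$ and write $f=f_i$, $\tf=\tf_i$, $[n]=[n]_i$.
Fix imaginary indices $j_1,\dotsc,j_r$ and integers $n_k\in\N$. Put
$x_k=f_{j_k}^{n_k}$ and $m_k=-n_ka_{ij_k}$. For $c=(c_0,\dotsc,c_r)$, set
\[ b(c)=\tf^{\,c_0}\tf_{j_1}^{\,n_1}\tf^{\,c_1}\dotsm
\tf_{j_r}^{\,n_r}\tf^{\,c_r}\,1 . \]
We call $c$ {\it reduced} if $c_k\le m_k$ for $1\le k\le r$.

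To a reduced $c$ we attach a family of non-crossing {\it arcs} on the points
$0,1,\dotsc,r+1$.
At the point $0$, open $c_0$ arcs.
At each point $k=1,\dotsc,r$ in turn, first close the $m_k-c_k$ most recently opened
arcs that are still open, or all of them if there are fewer. Then open $c_k$ new arcs.
At the point $r+1$, close all remaining arcs.
Arcs with the same ends are regarded as nested.

For $a\in\N^{r+1}$, the {\it hook length} of an arc $\omega$ from $k$ to $l$ is
\[ h_a(\omega)=a_k+\dotsb+a_{l-1}-\#\{\text{arcs strictly inside }\omega\}. \]

\begin{thm}\label{thm:hook}
In $\Um$ we have
\[ f^{(a_0)}x_1f^{(a_1)}\dotsm x_rf^{(a_r)}
=\sum_{c}\frac{\prod_\omega[h_a(\omega)]}{[a_0]!\dotsm[a_r]!}\;G(b(c)), \]
where $c$ runs over the reduced vectors with $|c|=|a|$, and $\omega$ runs over the
arcs of $c$. The elements $b(c)$ in this sum are distinct.
\end{thm}
\begin{proof}
Take $J=\{i\}$ and $\la\gg0$, and put $m_{r+1}=\la(h_i)$.
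By Proposition \ref{prop:crystal} and Theorem \ref{thm:union}, it suffices to
compute in $T=V(m_1)\ot\dotsb\ot V(m_{r+1})$. Here $V(m)$ is the irreducible
$U_{q_i}(\mathfrak{sl}_2)$-module of dimension $m+1$.

Let $V=V(1)$, with basis $v,fv$ and crystal $\{+,-\}$.
Proposition \ref{prop:GT} applies to $V^{\ot M}=V^{\ot M}\ot V(0)$, as one sees by
choosing a matrix with an entry $a_{ij}=-1$, $j$ imaginary.
Write $x$ for the operator $u\mapsto v\ot u$.
The monomial vectors of $V^{\ot M}$ are the words in $x$ and the $f^{(n)}$,
applied to $1\in V(0)$. We use three kinds of maps.
\begin{enumerate}
\item The tensor product of the embeddings $V(m_k)\to V^{\ot m_k}$.
It replaces the $k$-th factor of a monomial vector with $x^{m_k}$.
On crystals, it sends $\tf^{\,e}v_{m_k}$ to the block $(-)^e(+)^{m_k-e}$.
\item The map $x\colon V^{\ot M}\to V^{\ot(M+1)}$. On crystals, it prepends a sign $+$.
\item The contraction of two adjacent factors by the invariant pairing
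$v\ot fv\mapsto1$, $fv\ot v\mapsto-q_i$.
On crystals, it deletes the two signs if they are $+-$, and gives $0$ otherwise.
Since
\[ f^{(h)}(v\ot u)=q_i^h\,v\ot f^{(h)}u+fv\ot f^{(h-1)}u, \]
it replaces the subword $xf^hx$ of a monomial vector with $[h]f^{h-1}$.
\end{enumerate}
Each of these maps commutes with the involutions and preserves both lattices.
By the uniqueness in Proposition \ref{prop:GT}, it sends the basis vector of $b$ to
the basis vector of the image of $b$.
It is injective on the crystal elements that it does not kill.

Let $b\in B$ have the weight of our monomial, and view it as a sequence of signs in
blocks $1,\dotsc,r+1$.
Match each $-$ with the nearest unmatched $+$ on its left.
Let $c_0$ be the number of unmatched signs $-$, and prepend a block $0$ of $c_0$ signs
$+$, so that every $-$ is matched.
Let $c_k$ be the number of matched signs $+$ in block $k$.
Then $c$ is reduced and $|c|=|a|$.

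No matched pair encloses an unmatched $+$.
So if block $k\le r$ has fewer than $m_k-c_k$ signs $-$, no pair passes over it.
Hence the matched pairs are exactly the arcs of $c$, and $b\mapsto c$ is a bijection
onto the set of reduced vectors with $|c|=|a|$.
Moreover, $\te_i^{\,c_0}$ turns the unmatched signs $-$ of $b$ into $+$ and keeps all
matched pairs. Thus $\te_i^{\,c_0}b=v_{m_1}\ot b'$, where $b'$ corresponds to
$(c_1,\dotsc,c_r)$.
By induction and \eqref{eq:first}, the element $b$ corresponds to $b(c)$.

Now apply (a), then (b) $c_0$ times, and then contract the matched pairs, starting
with the innermost ones.
This carries $b$ to $+\dotsb+$, whose basis vector is $v\ot\dotsb\ot v$.
The vector with undivided powers $f^{a_k}$ becomes
$x^{c_0}f^{a_0}x^{m_1}\dotsm f^{a_r}x^{m_{r+1}}1$ after (a) and (b).
When the arc $\omega$ is contracted, exactly $h_a(\omega)$ letters $f$ stand between its
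ends, unless an earlier factor was already $[0]$.
So the final vector is $\prod_\omega[h_a(\omega)]\;v\ot\dotsb\ot v$.
Dividing by $\prod_k[a_k]!$ completes the proof.
\end{proof}

\begin{coro}\label{coro:arcs}
At $q=1$, the coefficient of $G(b(c))$ in the formula above is the coefficient of $t^a$ in
\[ \prod_{\omega\colon k\to l}(z_l-z_k),\qquad z_k=t_0+\dotsb+t_{k-1}. \]
\end{coro}
\begin{proof}
At $q=1$, the generating series of the monomial vectors is sent by (a) and (b) to
$v^{\ot c_0}\ot\bigotimes_{k\ge1}(v+z_kfv)^{\ot m_k}$.
The pairing of $v+z_kfv$ with $v+z_lfv$ is $z_l-z_k$.
\end{proof}

Suppose that $J$ is a union of subsets no two of which are joined.
Then $T$, its monomial vectors, its crystal and its basis $G_T$ are outer tensor
products of the corresponding objects for these subsets.
So if the real indices are mutually orthogonal, every coefficient $C_\bi(a,c)$ is
a product of coefficients given by Theorem \ref{thm:hook} and of the $q$-multinomial
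coefficients that merge adjacent divided powers.

\begin{ex}
For the {\it quantum Monster algebra}, there is one real index, of degree $-1$.
For each $n\ge1$, the number of imaginary indices of degree $n$ is the $n$-th
coefficient of the modular function $j$. The entry of $A$ for two indices of degrees
$n$ and $n'$ is $-(n+n')$.
No two imaginary indices are orthogonal. Hence the defining relations of $\Um$ preserve the word
$(j_1,\dotsc,j_r)$ formed by the imaginary letters of a monomial.

It follows that the global basis is indexed by these words together with the vectors
$c$ satisfying $c_k<\deg j_k$ for $k\ge1$.
Theorem \ref{thm:hook} gives the value of every upper global basis vector on every
monomial. For instance, let $x=f_j$, $m=\deg j-1$ and $n=a_0+a_1\ge m$. Then
\[ f^{(a_0)}xf^{(a_1)}=\sum_{c_1=0}^{m}
\begin{bmatrix}n-m\\a_1-c_1\end{bmatrix}G\bigl(b(n-c_1,c_1)\bigr). \]
\end{ex}

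\medskip

\section{{\bf Cluster Monomials}}\label{sec:cluster}

In this section, $I$ is finite, all indices are real, and $q=1$.
Let $\CR$ be the graded dual of $U(\mathfrak n^-)$. It is a commutative algebra
with the upper global basis $\{G^*(b)\}$. For a word $\bi$, the map
\[ \Phi_\bi\colon\CR\to\Q[t],\qquad
\psi\mapsto\sum_a\lan\psi,f_\bi^{(a)}\ran\,t^a \]
is an algebra homomorphism, and $\phi_c=\Phi_\bi(G^*(b_\bi(c)))$.

An {\it interval} of $\bi$ is a pair of consecutive occurrences of the same letter.
A {\it cluster} will always include its frozen variables.
We collect the known results that we need.

\begin{thm}\label{thm:known}
Let $\bi$ be a reduced word of length $\ell$.
There is a subalgebra $\CR_\bi\subset\CR$, a polynomial ring in $\ell$ variables,
with the following properties.
\begin{enumerate}
\item The map $\Phi_\bi$ is injective on $\CR_\bi$ \cite{GLS11, Kim12}.
\item The ring $\CR_\bi$ is a cluster algebra with $\ell$ variables in each cluster
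\cite{BFZ05, GLS11, GY21}.
The mutable vertices of one seed are the intervals of $\bi$.
Two intervals with a common end are joined by a simple edge.
Two interlacing intervals with letters $i\ne j$ are joined by an edge with
$|b_{pp'}b_{p'p}|=a_{ij}a_{ji}$, oriented according to which interval begins first.
There are no other edges between mutable vertices.
\item Every cluster monomial belongs to the upper global basis \cite{KKKO, Qin20}.
\item If $\Phi_\bi(G^*(b))\ne0$ and its lexicographically largest monomial is $t^c$,
then $b=b_\bi(c)$ \cite{Kas93, BZ93}.
\end{enumerate}
\end{thm}

Here $\CR_\bi$ is the coordinate ring of the unipotent subgroup attached to $\bi$.
Depending on conventions, one may have to apply the anti-involution that fixes the $f_i$.

Let $\mathcal K$ be the fraction field of $\CR_\bi$, embedded in $\Q(t)$ by $\Phi_\bi$.
Taking the lexicographically leading exponent defines a homomorphism
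$\nu\colon\mathcal K^\times\to\Z^\ell$. Let $\Ga$ be its image.

\begin{lem}\label{lem:chi}\hfill
\begin{enumerate}
\item For each cluster $\bx$, the vectors $\nu(x)$ $(x\in\bx)$ form a basis of $\Ga$.
In particular, $\Ga$ has finite index in $\Z^\ell$.
\item Let $\chi_\bx\colon\Ga\to\mathcal K^\times$ be the homomorphism with
$\chi_\bx(\nu(x))=x$ for $x\in\bx$, and let $\Ga_\bx$ be the monoid generated by these
$\nu(x)$. Then $G^*(b_\bi(c))=\chi_\bx(c)$ for all $c\in\Ga_\bx$.
\item If $\CR_\bi$ has infinite cluster type, then there are infinitely many distinct
homomorphisms $\chi_\bx$.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{thm:known}, a monomial $\psi$ in $\bx$ is equal to
$G^*(b_\bi(\nu(\psi)))$. So distinct monomials have distinct values of $\nu$, and the
$\nu(x)$ are linearly independent.
The value of $\nu$ on a polynomial in $\bx$ is therefore its value on one of the
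monomials. Since $\bx$ generates $\mathcal K$, we obtain (a) and (b).

Suppose that $\chi_\bx=\chi_{\bx'}$. Then each variable $x'\in\bx'$ is a Laurent
monomial in $\bx$.
Let $x\in\bx$ be mutable, with exchange relation $x\,x^*=M_1+M_2$. The monomials
$M_1,M_2$ are distinct, since $x$ is not a unit of $\CR_\bi$.
As $x'$ is a Laurent polynomial in the mutated cluster, the exponent of $x$ in $x'$ is
non-negative. The same holds with $\bx$ and $\bx'$ exchanged.

So the mutable parts of the two exponent matrices are non-negative integer matrices
inverse to each other, and hence are permutation matrices.
Thus $\bx$ and $\bx'$ coincide once the frozen variables are set equal to $1$.
In infinite type, infinitely many clusters remain distinct under this specialization.
This proves (c).
\end{proof}

Let $J$ be a connected set of at least two indices, and let $\bc$ be a word listing each
element of $J$ once. If $J$ is a tree, we choose $\bc$ to list first one color class and
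then the other.

\begin{lem}\label{lem:infinite}
Let $\bi$ be a reduced word in which the letters outside $J$ occur at most once, and in
which the letters of $J$ form the subword $\bc^m$.
Then $\CR_\bi$ has infinite cluster type in each of the following cases.
\begin{enumerate}
\item $m=2$, and $J$ is not of finite type.
\item $m=3$, and $J$ is of finite type with Coxeter number $h\ge6$.
\item $m=6$, and $J$ has two elements.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Theorem 1.2]{BGZ06}, a seed of finite type has two properties. All its chordless
cycles are oriented, and for some choice of signs the form
\[ Q(\xi)=\sum_p\xi_p^2+\sum_{p<p'}\pm\sqrt{|b_{pp'}b_{p'p}|}\;\xi_p\xi_{p'} \]
is positive definite. In case (a), our seed is an acyclic orientation of the diagram $J$.
So we may assume in all cases that $J$ is a tree.

The word $\bc^m$ consists of $2m$ runs, each listing one color class.
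Let $(i,p)$ be the interval with letter $i$ which begins in the $p$-th run, where
$1\le p\le2m-2$.
The edges join $(i,p)$ to $(i,p+2)$, and to $(j,p+1)$ for each neighbor $j$ of $i$.
Thus each edge of $J$ gives a strip of triangles, and these strips are glued along paths
in the pattern of the tree $J$. The resulting complex is simply connected.

Suppose that $Q$ is positive definite.
Each triangle then carries an odd number of signs $+$. Otherwise we could make its three
signs negative by changing signs of variables, and $Q(1,1,1)$ would be $\le0$.
Since the complex is simply connected, we may therefore assume that
\[ Q=\sum\xi_{i,p}^2+\sum\xi_{i,p}\,\xi_{i,p+2}
-\sum\sqrt{a_{ij}a_{ji}}\;\xi_{i,p}\,\xi_{j,p+1}. \]
Let $\rho$ be the largest eigenvalue of the matrix with zero diagonal and off-diagonal
entries $\sqrt{a_{ij}a_{ji}}$.
Let $(w_i)$ be its positive eigenvector, normalized to have length $1$ on each color class.
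For $\xi_{i,p}=w_i\eta_p$, we obtain
\[ Q=\sum\eta_p^2+\sum\eta_p\eta_{p+2}-\rho\sum\eta_p\eta_{p+1}. \]

In case (a), we have $\rho\ge2$, and $\eta=(1,1)$ gives $Q=2-\rho$.
In case (b), we have $\rho=2\cos(\pi/h)\ge\sqrt3$, and
$\eta=(\sqrt3-1,\,2,\,2,\,\sqrt3-1)$ gives $Q=12-4\sqrt3\,\rho$.
In case (c), we have $\rho\ge1$, and $\eta=(1,1,-1,-2,0,2,1,-1,-1,0)$ gives $Q=4-4\rho$.
In each case $Q\le0$, which is a contradiction.
\end{proof}

\medskip

\section{{\bf Existence of Closed Formulas}}

We return to an arbitrary matrix $A$.

\begin{defi}\label{defi:closed}
The global basis has a {\it closed formula along} a word $\bi$ if there are a word $\bi'$,
obtained from $\bi$ by inserting real letters, and a holonomic function $D(c,a)$ such that
\[ G(b_\bi(c))=\sum_aD(c,a)\,f_{\bi'}^{(a)}\quad\text{at $q=1$, for all $c$}. \]
Here $D(c,a)$ is required to vanish unless $f_{\bi'}^{(a)}$ has the weight of $b_\bi(c)$
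and $a$ agrees with $c$ at the imaginary positions.
\end{defi}

The monomials $f_{\bi'}^{(a)}$ need not be linearly independent, and we allow any choice of $D$.
Our goal is to prove the following theorem.

\begin{thm}\label{thm:main}
For a symmetrizable Borcherds-Cartan matrix $A$, the following statements are equivalent.
\begin{enumerate}
\item Each connected component of the real diagram is a single vertex, or has type $A_2$,
$A_3$, $A_4$ or $B_2$ and is joined to no imaginary index.
\item The series $F_\bi$ is rational for every word $\bi$.
\item The series $F_\bi$ is holonomic for every word $\bi$.
\item The global basis has a closed formula along every word $\bi$.
\end{enumerate}
\end{thm}

Clearly (b) implies (c). We first construct the formulas.
In types $A_2$, $A_3$, $A_4$ and $B_2$, the algebra $\CR$ has finite cluster type, and its
upper global basis consists of the cluster monomials \cite{BZ93, Cal03, GLS05}.

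\begin{prop}
The statement {\rm(a)} implies {\rm(b)}.
\end{prop}
\begin{proof}
Let $J$ be the union of the components of the real diagram that meet $\bi$.
As noted in Section \ref{sec:hook}, the tensor product $T$ factors over these components.
So $\phi_c$ is the product of $\prod_{k\in K}t_k^{c_k}$ and of one factor for each component.
We claim that each factor is a product of powers of finitely many fixed polynomials, with
exponents that are semilinear functions of $c$.

For a single vertex $i$, the tensor product rule expresses the sign sequence of $b_\bi(c)$
by maxima and minima of linear forms in $c$.
Hence the number of arcs from $k$ to $l$ is a semilinear function of $c$.
The claim follows from Corollary \ref{coro:arcs}. There $t_k$ stands for the sum of the
variables attached to the occurrences of $i$ in the $k$-th gap between imaginary letters.

For the other components, all $\mu_k$ restrict to zero.
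The factor is then the image of a cluster monomial under the map $\Phi$ of the corresponding
subword. Fix a reduced word for the longest element of the Weyl group, with its map $\nu$.
The Kashiwara operators are piecewise linear in the string parameters \cite{BZ01}, so
$\nu(G^*(b_\bi(c)))$ is a semilinear function of $c$.
Since $\nu$ is additive and there are finitely many clusters, so are the exponents of the
cluster monomial. This proves the claim.

Decompose the graph of the exponent function into translates of free monoids.
Then $F_\bi$ is a finite sum of terms $p_0(t)y^{\ga_0}/\prod_s(1-p_s(t)y^{\ga_s})$, where the
$p_s$ are polynomials and $\ga_s\ne0$ for $s\ge1$.
\end{proof}

\begin{prop}
The statement {\rm(a)} implies {\rm(d)}.
\end{prop}
\begin{proof}
By the factorization of $T$, it suffices to treat one component.

For type $A_2$, $A_3$, $A_4$ or $B_2$, insert a reduced word for the longest element, and use
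only its letters. Then $\CR$ embeds in $\Q[t]$ and has the fraction field $\Q(t)$.
Put $u^m=1$ in this case.

For a single vertex $i$, insert a letter $i$ in each gap between imaginary letters and at both
ends. With the notation of Section \ref{sec:hook}, introduce variables $u_1,\dotsc,u_r$, put
$u_0=u_{r+1}=1$, and set
\[ p_{kl}=u_ku_l(z_l-z_k),\qquad p_{k\infty}=u_k\qquad(0\le k<l\le r+1). \]
These are the cluster variables attached to the polygon with vertices $0,\dotsc,r+1,\infty$,
with two frozen variables set equal to $1$. Each cluster freely generates the field $\Q(t,u)$.
Multiply the polynomial in Corollary \ref{coro:arcs} by $u^m=\prod_{k=1}^ru_k^{m_k}$.
The result is the product of the $p_{kl}$ over the arcs, and of the $p_{k\infty}$ over the
unmatched signs $+$ in the blocks $k\le r$.
No arc passes over an unmatched $+$, so this product is a cluster monomial.

In both cases, we have attached distinct cluster monomials
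\[ \psi_b=\sum_a\lan G^*(b),f_{\bi'}^{(a)}\ran\,t^au^m \]
to the relevant crystal elements $b$. They have the {\it proper Laurent property}: if $\psi_b$
is not a monomial in a cluster $\bx$, then every term of its Laurent expansion in $\bx$ has a
negative exponent.
This is proved in \cite{CKLP} for skew-symmetric cluster algebras, and for $B_2$ it can be read
off from the six cluster variables.

Given $c$, choose a cluster $\bx$ such that $\psi_{b_\bi(c)}=\bx^{n}$. As in the preceding
proof, $\bx$ and $n$ can be chosen semilinearly in $c$.
For $a$ of the right weight, let $D(c,a)$ be the coefficient of $\bx^n$ in the expansion of
$t^au^m$ as an iterated Laurent series in $\bx$.
The coefficient of $\bx^n$ in $\psi_b$ is $1$ for $b=b_\bi(c)$ and $0$ otherwise.
Therefore $\sum_aD(c,a)f_{\bi'}^{(a)}=G(b_\bi(c))$.

It remains to see that $D$ is holonomic.
Each $t_k$ and each $u_k$ is a constant times a Laurent monomial in $\bx$ times a quotient
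$(1+g)/(1+g')$. Here $g$ and $g'$ are linear combinations of finitely many lexicographically
positive monomials $\bx^{\eta_1},\dotsc,\bx^{\eta_s}$.
Replace these monomials by new variables $w_1,\dotsc,w_s$.
The coefficient of $w^e$ in the resulting product of powers is a function of $(a,m,e)$ with a
rational generating series.
The function $D$ is its sum over the solutions $e$ of a system of linear equations. This sum is
finite, because the $\eta_p$ lie in an open half-space.
Proposition \ref{prop:closure} completes the proof.
\end{proof}

We now turn to the converse.

\begin{lem}\label{lem:word}
If {\rm(a)} fails, there is a word $\bi$ such that $\bi^\flat$ is reduced and $\CR_{\bi^\flat}$
has infinite cluster type.
\end{lem}
\begin{proof}
The connected diagrams of finite type with $h\le5$ are $A_1,\dotsc,A_4$ and $B_2$.
Suppose first that some component of the real diagram is not in this list.
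Then it contains a finite connected subdiagram $J$ which is not in the list.
If $J$ is not of finite type, take $\bi=\bc^2$, which is reduced by \cite{Sp09}.
If $J$ is of finite type, then $h\ge6$, and we take $\bi=\bc^3$.
This word is reduced, since $h$ alternating runs of the two color classes form a reduced word
for the longest element. In both cases Lemma \ref{lem:infinite} applies.

Otherwise, there are real indices $i,i'$ and an imaginary index $j$ such that $i$ is joined to
both $i'$ and $j$. Take $\bi=(j,i,i')^6$ and $J=\{i,i'\}$.
Fix $k\in K$, and let $W_3$ be the subgroup generated by the reflections $r_k,r_i,r_{i'}$ in the
Weyl group of $A^\flat$.
It is irreducible, and it is infinite because $a^\flat_{ik}a^\flat_{ki}\ge4$.
Sending $r_{k'}$ to $r_k$ for all $k'\in K$ defines a homomorphism onto $W_3$ which does not
increase length. It sends $\bi^\flat$ to $(r_kr_ir_{i'})^6$, which is reduced by \cite{Sp09}.
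Hence $\bi^\flat$ is reduced, and Lemma \ref{lem:infinite}(c) applies.
\end{proof}

By Corollary \ref{coro:flat}, the proof of Theorem \ref{thm:main} will be completed by the
following proposition.

\begin{prop}\label{prop:wild}
Let $A$ be a symmetrizable generalized Cartan matrix, and let $\bi$ be a reduced word such that
$\CR_\bi$ has infinite cluster type.
\begin{enumerate}
\item The series $F_\bi$ is not holonomic.
\item Let $u_1,\dotsc,u_\ell$ be generators of the polynomial ring $\CR_\bi$.
Then the function $P(\al,c)=\lan u^\al,G(b_\bi(c))\ran$ is not holonomic.
\item The global basis has no closed formula along $\bi$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $N$ be the index of $\Ga$ in $\Z^\ell$, and let $\ga$ be $N$ times a coordinate vector.
In (a) and (b), we will assume holonomicity and show that $\chi_\bx(\ga)$ takes only finitely
many values as $\bx$ varies.
These $\ell$ vectors $\ga$ generate a subgroup of finite index in $\Ga$, and $\mathcal K$ has
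only the roots of unity $\pm1$.
So there are then only finitely many $\chi_\bx$, contrary to Lemma \ref{lem:chi}(c).

We will use the following observation. For a finite set $S\subset\Ga$, the points $c$ with
$c+S\subset\Ga_\bx$ contain a translate of $\Ga_\bx$. Hence they are Zariski dense in $\Q^\ell$.

\smallskip
(a) Put $\theta_k=y_k\,\partial/\partial y_k$. The operators $t^\al y^{s\ga}\theta^\be$
$(\al,\be\in\N^\ell,\ s\in\N)$ are linearly independent.
The number of those of degree at most $M$ grows like $M^{2\ell+1}$, whereas $F_\bi$ has $2\ell$
variables. So if $F_\bi$ is holonomic, a non-zero linear combination of them kills it.
Taking the coefficient of $y^c$, we obtain polynomials $p_0,\dotsc,p_d\in\Q[t,c]$, not all zero,
such that
\[ \sum_{s=0}^dp_s(t,c)\,\phi_{c-s\ga}(t)=0\qquad\text{whenever }c-d\ga\in\N^\ell. \]
Fix a cluster $\bx$. If all $c-s\ga$ lie in $\Ga_\bx$, then
$\phi_{c-s\ga}=\chi_\bx(c)\chi_\bx(\ga)^{-s}$ by Lemma \ref{lem:chi}(b).
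By density, we obtain
\[ \sum_sp_s(t,c)\,\chi_\bx(\ga)^{-s}=0 \]
identically in $c$. Thus $\chi_\bx(\ga)^{-1}$ is a root of a non-zero polynomial which does not
depend on $\bx$.

\smallskip
(b) Suppose that $\sum P(\al,c)z^\al y^c$ is holonomic.
The same count, applied to the operators $z^\al y^{s\ga}\theta^\be$, gives a non-trivial
recurrence for $P$. It has shifts in $\al$, shifts of $c$ by multiples of $\ga$, and coefficients
that are polynomial in $c$.
After translating $\al$, we may assume that all shifts in $\al$ are non-negative.
Such a shift amounts to multiplication by a monomial in the $u_k$.
So there are polynomials $p_s(c)$ with coefficients in $\CR_\bi$, not all zero, such that
\begin{equation}\label{eq:rec}
\sum_{s=0}^d\bigl\lan p_s(c)\,\psi,\ G(b_\bi(c-s\ga))\bigr\ran=0
\end{equation}
for all $\psi\in\CR_\bi$ and all $c$ with $c-d\ga\in\N^\ell$.

Fix a cluster $\bx$. By the Laurent phenomenon, we can write
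$p_s(c)=\sum_{\eta\in\Ga}p_{s,\eta}(c)\chi_\bx(\eta)$, a finite sum with $p_{s,\eta}\in\Q[c]$.
Fix $\delta\in\Ga$. Take $c$ such that $c-\delta$, all $c-s\ga$, and all $c-\delta+\eta$ for the
$\eta$ that occur lie in $\Ga_\bx$. Put $\psi=\chi_\bx(c-\delta)$.
By Lemma \ref{lem:chi}(b), the pairing of $\chi_\bx(c-\delta+\eta)$ with $G(b_\bi(c-s\ga))$ is $1$
if $\eta=\delta-s\ga$, and $0$ otherwise.
Hence \eqref{eq:rec} becomes $\sum_sp_{s,\delta-s\ga}(c)=0$.
By density, this holds identically in $c$.
Multiplying by $\chi_\bx(\delta)$ and summing over $\delta$, we obtain
\[ \sum_sp_s(c)\,\chi_\bx(\ga)^s=0 . \]
Again $\chi_\bx(\ga)$ is a root of a non-zero polynomial which does not depend on $\bx$.

\smallskip
(c) Let $\bi'$ and $D$ be as in Definition \ref{defi:closed}. Then
\[ P(\al,c)=\sum_aD(c,a)\,\lan u^\al,f_{\bi'}^{(a)}\ran , \]
and the sum is finite. The second factor is a function of $(\al,a)$ with the rational generating
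series $\prod_k(1-z_k\Phi_{\bi'}(u_k))^{-1}$.
By Proposition \ref{prop:closure}, the function $P$ is holonomic, which contradicts (b).
\end{proof}

Taking all indices to be real, we obtain:

\begin{coro}
The global basis of an indecomposable symmetrizable Kac-Moody algebra has a closed formula along
every word if and only if the algebra has type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$.
The same holds for the holonomicity of all the series $F_\bi$.
\end{coro}

\begin{rem}\hfill
\begin{enumerate}
\item A multisum of products of signs, powers of $q$ and $q$-binomial coefficients specializes at
$q=1$ to a holonomic function. So Theorem \ref{thm:main} excludes such formulas as well.
\item In Proposition \ref{prop:wild}(b), one can take for the $u_k$ the dual root vectors.
Then $P$ is the matrix expressing the global basis in a Poincar\'e-Birkhoff-Witt basis at $q=1$.
In type $A_5$ with $\bi=\bc^3$, its entries are the dimensions of the local intersection
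cohomology of the orbit closures for the alternating quiver \cite{Lus90}.
These dimensions therefore have no closed formula either.
\end{enumerate}
\end{rem}

\end{document}
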